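# A Steiner formula and a polynomial-time algorithm for the capacity of amplitude-constrained Gaussian channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the channel $Y=X+Z$ in $\mathbb R^d$, where $Z$ is standard normal and the input is confined to a compact set. We prove that the optimal output density, suitably normalized, depends on this set only locally. It follows that, for a polytope dilated by a factor $A$, the exponential of the capacity is a polynomial in $A$, up to an error of order $\exp\{-c(A/\log A)^{2/3}\}$. The coefficients are sums over the faces, as in Steiner's formula. For smooth sets we identify the first two terms. We also show that, for every fixed rational polytope, $n$ binary digits of the capacity can be computed in time polynomial in $n$ and in the number of digits of $A$. The scalar channel and multi-antenna channels with per-antenna constraints are special cases.

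## 1 Introduction

Let a signal be observed in additive Gaussian noise, and suppose that it must lie in a compact set $AK\subset\mathbb R^d$, where $A$ measures the amplitude. The capacity of this channel has been studied since Smith [19] proved that, for an interval, the optimal input has finite support. Balls are treated in [18, 15] and general sets in [4, 6]. No formula for the capacity at large amplitude is known, even for an interval. The number of mass points grows with $A$, and their positions are determined only implicitly.

One line of work gives bounds. They show that the capacity equals $\log\operatorname{vol}(AK)-\frac d2\log(2\pi e)$ to first order. Upper bounds have been obtained by duality [14, 21, 6] and from the intrinsic volumes of $K$ [11, 7]. They differ from the known lower bounds at order $1/A$. To our knowledge, it has not been shown that the coefficient of $1/A$ exists.

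A second line is numerical, and goes back to Blahut [3]. The running time guarantees we know of, such as those in [20], are polynomial in $1/\varepsilon$ for accuracy $\varepsilon$. Any method that lists the points of a good input also needs time at least proportional to $A^d$. Both quantities are exponential in the length of the problem's description.

In this article we answer two questions: what is the form of the capacity beyond its leading term, and can it be computed in polynomial time? For polytopes we determine the expansion to all orders in $1/A$, in terms of constants attached to the tangent cones. We then give an algorithm that is polynomial in $\log(1/\varepsilon)$ and in the number of digits of $A$.

Both results come from a locality theorem. If two constraint sets agree in a ball of radius $R$, their normalized optimal outputs agree at its center up to $\exp\{-c(R/\log R)^{2/3}\}$. The constants depend only on the dimension, and the sets need no regularity.

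The closest earlier work concerns the size of the support for an interval. The order $A^{4/3}$ was predicted in [13, 1], and the lower bound has recently been proved by Firdaus, Barletta and Dytso [8], who use the same normalization of the output as we do. We claim nothing new about the support, or the flatness of the output, for an interval. In dimension $d\ge2$, locality gives a lower bound of order $A^{4d/3}$, up to a logarithmic factor.

The main difficulty is that the optimality conditions control the output, whereas positivity is a property of the input. A cut-off must be applied to the input, and it does not commute with the Gaussian convolution. We bound the commutator by reproducing the output with a superkernel. Superkernels are discussed by Devroye [5], and their exponential accuracy on functions with exponentially decaying Fourier transform is used for kernel mixtures by Scricciolo [17]. We also need fast decay in space, which we obtain from Ingham's product of sinc functions [10]. The resulting energy estimate is of Caccioppoli type. The passage from locality to a sum over faces is modelled on Kac's principle of not feeling the boundary, as applied to the heat content of polygons in [2].

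Some limitations should be stated. The coefficients are computable, but we have no closed form for them. We do not prove that the exponent $2/3$ is optimal. The dimension is fixed in the algorithms, which is unavoidable unless P $=$ NP.

Section 2 describes the model and Section 3 states the locality theorem. Section 4 contains the results on capacity. A priori estimates are collected in Section 5, and the locality theorem is proved in Section 6. The remaining proofs are in the Appendix.

### 1.1 Notation

The standard normal density on $\mathbb R^d$ is $\phi$, and $Z$ has density $\phi$. The closed Euclidean ball is $B(x,r)$. Logarithms are natural, and $h(f)=-\int f\log f$. For $\zeta\in\mathbb C^d$ we write $\zeta\cdot\zeta=\sum\zeta_i^2$. Positive constants $c,C$ may change from line to line and depend only on $d$, unless stated otherwise. We put
$$\psi(R)=\big(R/\log(e+R)\big)^{2/3}.$$

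## 2 Model description

For a non-empty compact set $K\subset\mathbb R^d$, the capacity is
$$\mathsf C(K)=\max_F h(F*\phi)-\tfrac d2\log(2\pi e),$$
where $F$ ranges over the probability measures on $K$. The maximizer $F_K$ is unique. A probability measure $F$ on $K$, with $f=F*\phi$, is the maximizer if and only if $-\phi*\log f\le h(f)$ on $K$, with equality on the support of $F$; see [19, 4, 6].

It is convenient to drop the normalization of the input. Define
$$V(K)=(2\pi e)^{d/2}e^{\mathsf C(K)},\qquad \mu_K=V(K)F_K,\qquad p_K=\mu_K*\phi .$$
Thus
$$V(K)=\int p_K(y)\,dy. \tag{2.1}$$
The optimality conditions say that $\mu_K$ is the only non-zero finite measure $\mu$ on $K$ such that
$$\phi*\log(\mu*\phi)\ \ge 0\ \text{ on }K,\qquad \phi*\log(\mu*\phi)=0\ \text{ on }\operatorname{supp}\mu. \tag{2.2}$$
Indeed, if $\mu$ satisfies (2.2), integration against $\mu$ shows that its normalized output has entropy $\log\mu(K)$. The conditions above then hold for $\mu/\mu(K)$. The value of the capacity does not appear in (2.2), which allows different sets to be compared. We set $p_\emptyset=0$.

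**Example 2.1.** The scalar channel of [19] has $K=[-1,1]$.

**Example 2.2.** A multi-antenna channel with matrix $H$ and an amplitude constraint on each of $t$ antennas has $K=H[-1,1]^t$, which is a polytope.

**Example 2.3.** A constraint on the total peak power gives the ellipsoid $K=H\,B(0,1)$.

Capacity is invariant under isometries. It is unchanged if $K$ is regarded as a subset of its affine hull, since the orthogonal part of $Y$ is independent noise.

## 3 Locality of the optimal output

**Theorem 3.1.** *There are constants $c,C>0$, depending only on $d$, with the following property. If $K,K'\subset\mathbb R^d$ are compact and $K\cap B(x,R)=K'\cap B(x,R)$, then*
$$|p_K(x)-p_{K'}(x)|\le Ce^{-c\psi(R)}. \tag{3.1}$$

The theorem defines an optimal output for unbounded sets, whose capacity is infinite.

**Corollary 3.1.** *For every closed set $K$, the limit $p_K=\lim_{j\to\infty}p_{K\cap B(0,j)}$ exists locally uniformly. Inequality (3.1) holds for closed sets, and $K\mapsto p_K$ commutes with isometries. Moreover,*
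$$p_{K\times K'}(y,y')=p_K(y)\,p_{K'}(y'),\qquad p_{\mathbb R^d}\equiv1 .$$

Deep inside the constraint set, the output is therefore almost constant. This requires many mass points.

**Corollary 3.2.** *If $K$ is compact with non-empty interior, there is $c_K>0$ such that, for all large $A$, the support of $F_{AK}$ has at least $c_KA^{4d/3}(\log A)^{-d/3}$ points.*

For $d=1$, the bound of [8] is better by the logarithmic factor.

## 4 Capacity for specific constraint sets

The boundary enters through the constant
$$\kappa=\int_{\mathbb R}\big(p_{[0,\infty)}(t)-1_{[0,\infty)}(t)\big)\,dt. \tag{4.1}$$
The integral converges absolutely. To see this, compare $[0,\infty)$ with $\mathbb R$ or with $\emptyset$ in (3.1).

### 4.1 Polytopes

Let $Q$ be a convex polyhedron with non-empty interior. Faces are non-empty, and $Q$ counts as a face. The tangent cone $T_G$ at a face $G$ is the intersection of the half-spaces defining the facets that contain $G$; in particular, $T_Q=\mathbb R^d$.

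**Theorem 4.1.** *To every polyhedral cone $\Gamma$ with non-empty interior one can attach a number $\kappa(\Gamma)$, invariant under isometries, such that the following holds. For every polytope $P\subset\mathbb R^d$ with non-empty interior and all $A\ge1$,*
$$(2\pi e)^{d/2}e^{\mathsf C(AP)}=\sum_{G\text{ face of }P}\kappa(T_G)\operatorname{vol}_{\dim G}(G)\,A^{\dim G}+O\big(e^{-c\psi(A)}\big). \tag{4.2}$$
*The constants in the error term depend on $P$. One has $\kappa(\mathbb R^d)=1$, and $\kappa(\Gamma)=\kappa$ for a half-space.*

Here $\operatorname{vol}_0=1$. The numbers $\kappa(\Gamma)$ are defined in (7.1) and (7.2). In Example 2.1,
$$\mathsf C([-A,A])=\log\frac{2A+2\kappa}{\sqrt{2\pi e}}+O\big(e^{-c\psi(A)}\big).$$
In Example 2.2, with $H$ square and invertible and $b_i$ the rows of $H^{-1}$,
$$\mathsf C(AK)=\log\frac{(2A)^d|\det H|}{(2\pi e)^{d/2}}+\frac\kappa A\sum_{i=1}^d|b_i|+O(A^{-2}).$$

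**Remark 4.1.** McKellips' bound [14] reads $V([-A,A])\le2A+\sqrt{2\pi e}$. Together with the entropy of the output of a uniform input, it gives
$$0<-\int_{\mathbb R}\Phi\log\Phi\le\kappa\le\sqrt{\pi e/2},$$
where $\Phi$ is the standard normal distribution function.

### 4.2 Smooth sets

The same constant governs Example 2.3.

**Theorem 4.2.** *Let $K$ be the closure of a bounded non-empty open set with $C^2$ boundary, and let $S(K)$ be its surface area. As $A\to\infty$,*
$$\mathsf C(AK)=\log\frac{A^d\operatorname{vol}(K)}{(2\pi e)^{d/2}}+\frac{\kappa\,S(K)}{A\operatorname{vol}(K)}+o(A^{-1}).$$

### 4.3 Computation of the capacity

Time is measured in bit operations, and rational numbers are written in binary.

**Theorem 4.3.** *Fix $d$.*

*(i) There is a deterministic algorithm that takes integers $D,n\ge1$ and a non-empty polytope $K\subset B(0,D)$, given by rational inequalities. It returns a number within $2^{-n}$ of $\mathsf C(K)$, and a finitely supported input on $K$ with mutual information at least $\mathsf C(K)-2^{-n}$. Its running time is polynomial in $D$, $n$ and the encoding length of $K$.*

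*(ii) Fix a rational polytope $P$. There is a deterministic algorithm that takes $n$ and a rational $A>0$, and returns a number within $2^{-n}$ of $\mathsf C(AP)$. Its running time is polynomial in $n$ and the encoding length of $A$.*

The proof also computes $\kappa$, and the coefficient of each power of $A$ in (4.2), to $n$ digits in time polynomial in $n$.

**Remark 4.2.** The problem is NP-hard when the dimension is part of the input. Let $H$ be the signed incidence matrix of a graph with $t$ vertices, $E$ edges and maximum cut $M$. The largest squared norm in $K=AH[-1,1]^t$ is $a^2=4A^2M$. Comparison with the output $\phi$ gives $\mathsf C(K)\le a^2/2$. A two-point antipodal input gives
$$\mathsf C(K)\ge a^2-\mathrm E\log\cosh(a^2+aZ_1)\ge a^2/2-a^4/2 .$$
For $A=1/(4E)$, it follows that $2M-\frac12\le A^{-2}\mathsf C(K)\le2M$. Hence $O(\log E)$ digits of the capacity determine $M$.

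## 5 A priori estimates

Let $\lambda$ be a measure with $\lambda(B(x,1))\le M$ for all $x$. Summing over unit cubes gives, for all $y$ and $\rho\ge0$,
$$\int_{|x-y|\ge\rho}e^{2|x-y|}\phi(y-x)\,\lambda(dx)\le CMe^{-\rho^2/4}. \tag{5.1}$$

**Lemma 5.1.** *There are constants $R_0$ and $C$, depending only on $d$, such that the following hold for every non-empty compact $K$, with $\delta(y)=\operatorname{dist}(y,K)$.*

*(a) $\mu_K(B(x,1))\le C$ for every $x\in\mathbb R^d$.*

*(b) $\mu_K(B(x,R_0))\ge1/2$ for every $x\in K$.*

*(c) $p_K\le Ce^{-\delta^2/4}$, $\ |\nabla p_K|\le C$ and $|\log p_K|\le C(1+\delta^2)$.*

*Proof.* Suppose that $m=\mu_K(B(x,1))>0$, and take a support point $x_0$ in this ball. Then
$$p_K(x_0+z)\ge m(2\pi)^{-d/2}e^{-(|z|+2)^2/2}.$$
By (2.2), $0=\mathrm E\log p_K(x_0+Z)\ge\log m-C$. This proves (a).

For $x\in K$, (2.2) and Jensen's inequality give
$$1\le \mathrm E\,p_K(x+Z)=\int(\phi*\phi)(x-x')\,\mu_K(dx').$$
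By (a), the complement of $B(x,R_0)$ contributes at most $1/2$ if $R_0$ is large. Since $\phi*\phi\le1$, (b) follows.

The first two bounds in (c) follow from (a) and (5.1). The third follows from the first and from $p_K\ge\frac12(2\pi)^{-d/2}e^{-(\delta+R_0)^2/2}$, which is a consequence of (b). ∎

**Lemma 5.2.** *If non-empty compact sets $K_j$ converge to $K$ in Hausdorff distance, then $p_{K_j}\to p_K$ pointwise.*

*Proof.* By Lemma 5.1(a), every subsequence of $(\mu_{K_j})$ has a further subsequence converging weakly to a measure $\mu$ on $K$. By (b), $\mu\ne0$. Along this subsequence $p_{K_j}\to\mu*\phi$ locally uniformly. By (c) and dominated convergence, $\phi*\log p_{K_j}\to\phi*\log(\mu*\phi)$ locally uniformly.

Each point of $K$ is a limit of points of $K_j$, and each point of $\operatorname{supp}\mu$ is a limit of points of $\operatorname{supp}\mu_{K_j}$. Thus $\mu$ satisfies (2.2), and $\mu=\mu_K$. ∎

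## 6 An approximation result and the proof of Theorem 3.1

The next lemma bounds the effect of a small complex shift on a signed Gaussian mixture. The bound involves only nearby real values of the mixture, with a weight that decays quickly.

**Lemma 6.1.** *Let $T\ge1$ be an integer and $\Omega=2ed\sqrt T\,(1+\log2T)$. There is a function $\Psi\ge0$, supported in $B(0,\sqrt T)$, with*
$$\int\Psi(z)e^{2\sqrt T|z|}\,dz\le C,$$
*and with the following property. Let $\nu$ be a finite signed measure with $|\nu|(B(x,1))\le M$ for all $x$, and let $q=\nu*\phi$. For $y\in\mathbb R^d$ and $\zeta\in\mathbb C^d$ with $|\zeta|\le1/\Omega$,*
$$|q(y+\zeta)-q(y)|\le\Omega|\zeta|\int\Psi(z)|q(y+z)|\,dz+CMe^{-2T}.$$

*Proof.* Put $b=2\sqrt T$, $a=e\sqrt d\,b$ and $\operatorname{sinc}t=(\sin t)/t$. Define
$$W(z)=\prod_{i=1}^d\prod_{j=1}^{2T}\operatorname{sinc}(az_i/j).$$
This is the characteristic function of a probability measure $\pi$ supported in $B(0,\Omega)$.

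For real $u,v$ we have $|\operatorname{sinc}(u+iv)|\le e^{|v|}\min(1,1/|u|)$. For real $z$, the largest coordinate satisfies $a|z_i|\ge eb|z|$. Each $j\le\min(b|z|,2T)$ therefore contributes a factor $1/e$. The exponential factors have product at most $e^{\Omega|\zeta|}$, and $b\le\Omega$. Consequently,
$$|W(z+\zeta)|\le Ce^{-\min(b|z|,\,2T)}\qquad\text{for }|\zeta|\le2/\Omega .$$

Fix a function $s_0$ whose Fourier transform is smooth, compactly supported and equal to $1$ on $B(0,2)$. Let $S(z)=\Omega^ds_0(\Omega z)W(z)$. Then
$$\hat S(\xi)=\int\hat s_0\big((\xi-\tau)/\Omega\big)\,\pi(d\tau).$$
Thus $\hat S=1$ on $B(0,\Omega)$, and the derivatives of $\hat S$ of order at most $2d$ are bounded by $C$. For $|\zeta|\le2/\Omega$, we also have
$$|S(z+\zeta)|\le\Psi_0(z):=C\,\Omega^d(1+\Omega|z|)^{-d-1}e^{-\min(b|z|,\,2T)} .$$
Schwarz's lemma, applied in the direction of $\zeta$, gives $|S(z+\zeta)-S(z)|\le\Omega|\zeta|\Psi_0(z)$.

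Let $\Psi$ be the restriction of $\Psi_0$ to $B(0,\sqrt T)$. It satisfies the stated integral bound, and $\int(\Psi_0-\Psi)\le Ce^{-2T}$. Since $|q|\le CM$ on $\mathbb R^d$, the asserted inequality holds with $S*q$ in place of $q$ on its left side.

It remains to bound $q-S*q=\nu*k$, where $\hat k(\xi)=e^{-|\xi|^2/2}(1-\hat S(\xi))$ vanishes on $B(0,\Omega)$. Integrating by parts with $(1-\Delta_\xi)^d$ in the inversion formula gives
$$|k(z+\zeta)|\le C(1+|z|^2)^{-d}e^{-\Omega^2/4}\qquad\text{for }|\zeta|\le1 .$$
Since $\Omega^2\ge8T$, we get $|(\nu*k)(y+\zeta)|\le CMe^{-2T}$. This completes the proof. ∎

*Proof of Theorem 3.1.* Take $x=0$. Let $\varepsilon\in(0,1/2]$ be a constant, to be chosen depending only on $d$. For an integer $T$, with $\Omega$ as in Lemma 6.1, set
$$\eta=\varepsilon/\Omega,\qquad R=16T/\eta,\qquad s^2=32T/\eta^2,\qquad\chi(x)=e^{-|x|^2/(2s^2)} .$$
Then
$$R/s^2=\eta/2,\qquad R^2/s^2=8T,\qquad\eta\sqrt T\le\varepsilon/5,\qquad 2\le s\le R .$$
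Since $R\asymp T^{3/2}\log T$ and $p_K\le C$, it suffices to prove the bound $Ce^{-cT}$ for these radii and all large $T$. Until $\varepsilon$ is chosen, constants $C$ do not depend on it, while $T$ is large in terms of it.

If $K\cap B(0,R)$ is empty, the bound follows from Lemma 5.1(c). Suppose that it is not. Write $\mu,p$ and $\mu',p'$ for the optimal measures and outputs of $K$ and $K'$. Put
$$\nu=\mu-\mu',\quad\lambda=\mu+\mu',\quad q=p-p',\quad m=p+p',\quad\ell=\log(p/p'),$$
and $g=\phi*\log p$, $g'=\phi*\log p'$. By Lemma 5.1(c), each of $|\ell|,|g|,|g'|$ is at most $C(R+|y|)^2$ at $y$.

Define
$$\mathcal E=\int\chi\,\ell q,\qquad u=|q|\sqrt{\chi/m}.$$
We have $\ell q\ge0$ and $\mathcal E<\infty$. Since $|q|/m=\tanh(|\ell|/2)$,
$$\|u\|_2^2\le\mathcal E,\qquad\qquad \min(|\ell|,1)\le3|q|/m. \tag{6.1}$$

• *The energy inequality.* By (2.2), $g$ vanishes on $\operatorname{supp}\mu$ and $g'$ vanishes on $\operatorname{supp}\mu'$. Therefore
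$$\int\ell\cdot\phi*(\chi\nu)=\int\chi(g-g')\,d\nu=-\int\chi g'\,d\mu-\int\chi g\,d\mu' .$$
Inside $B(0,R)$ both measures are carried by $K\cap K'$, where $g,g'\ge0$. Outside, $\chi\le e^{-2T}\chi^{1/2}$. By Lemma 5.1(a), the right side is thus at most $CR^{d+2}e^{-2T}$.

Write $\phi*(\chi\nu)=\chi(q+w)$, where
$$w(y)=\int\Big(\frac{\chi(x)}{\chi(y)}-1\Big)\phi(y-x)\,\nu(dx).$$
We obtain
$$\mathcal E\le CR^{d+2}e^{-2T}+\int\chi|\ell||w|. \tag{6.2}$$
We split the last integral into four parts. Let $U=\{y:\ |y|\le R,\ m(y)\ge e^{-T}\}$.

• *Control for $|y|>R$.* The inequality $|x|^2/s^2+|y-x|^2/2\ge|y|^2/(2s^2)$ gives $\phi*(\chi\lambda)\le C\chi^{1/2}$. Hence, in this region,
$$\chi|w|\le\phi*(\chi\lambda)+\chi m\le C\chi^{1/2}\le Ce^{-T}\chi^{1/4}.$$
Its contribution is at most $CR^{d+2}e^{-T}$.

• *Control on $B(0,R)\setminus U$.* For $|y|\le R$, put $a=-y/s^2$, so that $|a|\le\eta/2$. Then
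$$\frac{\chi(x)}{\chi(y)}=\exp\Big(a\cdot(x-y)-\frac{|x-y|^2}{2s^2}\Big)\le e^{|x-y|}. \tag{6.3}$$
The Cauchy–Schwarz inequality and (5.1) give $|w|\le m+C\sqrt m$. The contribution is at most $CR^{d+2}e^{-T/2}$.

• *Control on $U\cap\{|\ell|>1\}$.* For $|x-y|\le4\sqrt T$, the exponent in (6.3) has modulus at most $2\eta\sqrt T+\eta^2/4\le\varepsilon$. Using (5.1) for the other values of $x$, we find on $U$ that
$$|w|\le2\varepsilon m+Ce^{-4T}\le3\varepsilon m .$$
Where $|\ell|>1$, (6.1) gives $m\le3|q|$. The contribution is at most $9\varepsilon\mathcal E$.

• *Control on $U\cap\{|\ell|\le1\}$.* Let $\zeta=a+iZ/s$. By (6.3), $\chi(x)/\chi(y)=\mathrm E\,e^{\zeta\cdot(x-y)}$. Completing the square gives
$$\int e^{\zeta\cdot(x-y)}\phi(y-x)\,\nu(dx)=e^{\zeta\cdot\zeta/2}q(y+\zeta).$$
By (5.1), the left side has modulus at most $C$, whatever the value of $Z$. Thus
$$w(y)=\mathrm E\big[e^{\zeta\cdot\zeta/2}q(y+\zeta)-q(y)\big].$$
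Outside an event of probability at most $Ce^{-2T}$, we have $|Z|\le\sqrt{8T}$, and then $|\zeta|\le\eta$. Lemma 6.1 yields
$$|w(y)|\le2\varepsilon\int\Psi(z)|q(y+z)|\,dz+\varepsilon|q(y)|+Ce^{-2T}. \tag{6.4}$$

We next compare the weights at $y\in U$ and at $y+z$, for $|z|\le\sqrt T$. First,
$$\chi(y)/\chi(y+z)\le\exp\big(\eta\sqrt T/2+T/(2s^2)\big)\le e .$$
Second, split the integral defining $m(y+z)$ at $|x-y|=4\sqrt T$. On the inner part, $\phi(y+z-x)\le e^{4\sqrt T|z|}\phi(y-x)$. On the outer part, $|x-y-z|\ge3\sqrt T$, and (5.1) applies. This gives
$$m(y+z)\le e^{4\sqrt T|z|}m(y)+Ce^{-9T/4}\le Ce^{4\sqrt T|z|}m(y).$$
Multiplying (6.4) by $\sqrt{\chi(y)/m(y)}$, we obtain on $U$
$$\sqrt{\chi/m}\,|w|\le C\varepsilon\int\Psi(z)e^{2\sqrt T|z|}u(\cdot+z)\,dz+\varepsilon u+Ce^{-3T/2}.$$
Where $|\ell|\le1$, (6.1) gives $\chi|\ell||w|\le3u\sqrt{\chi/m}\,|w|$. By the Cauchy–Schwarz inequality and the integral bound on $\Psi$, the contribution is at most
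$$C\varepsilon\|u\|_2^2+CR^{d/2}e^{-3T/2}\|u\|_2\le C\varepsilon\mathcal E+C\varepsilon^{-1}R^de^{-3T}.$$

• *Conclusion.* Inserting the four bounds in (6.2) gives
$$\mathcal E\le C\varepsilon\mathcal E+C\varepsilon^{-1}R^{d+2}e^{-T/2}.$$
Choose $\varepsilon$ so that $C\varepsilon\le1/2$. Then $\mathcal E\le Ce^{-T/4}$.

On $B(0,1)$ we have $\chi\ge c$ and $m\le C$, so $\int_{B(0,1)}q^2\le Ce^{-T/4}$. Since $q$ and $\nabla q$ are bounded by $C$, this integral is at least $c|q(0)|^{d+2}$. Hence $|q(0)|\le Ce^{-cT}$. ∎

## 7 Appendix

### 7.1 Proofs of the corollaries in Section 3

*Proof of Corollary 3.1.* By Theorem 3.1, the sequence is locally uniformly Cauchy. The same limit is obtained from any compact sets that eventually agree with $K$ on each ball. This gives (3.1) for closed sets and the equivariance under isometries.

For compact sets, $\mu_K\otimes\mu_{K'}$ satisfies (2.2) on $K\times K'$. The product formula follows, and it passes to the limit.

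By translation invariance, $p_{\mathbb R^d}$ is a constant $\beta$. Lemma 5.1(c) shows that $\beta>0$ and that $\phi*\log p_{B(0,j)}\to\log\beta$ locally uniformly. By Lemma 5.1(b) and (2.2), each of these functions vanishes somewhere in $B(0,R_0)$. Thus $\beta=1$. ∎

*Proof of Corollary 3.2.* We use the trigonometric moment method of Ma, Wu and Yang [12].

After a translation, $[-3\rho,3\rho]^d\subset AK$, with $\rho$ proportional to $A$. Put $p=p_{AK}$ and $J=[-\rho,\rho]^d$. By Corollary 3.1, $|p-1|\le Ce^{-T}$ on $2J$, where $T=c\psi(\rho)$. Let $\chi=1_J*\phi*\phi$ and $\nu=\mu_{AK}-dx$.

For real $\xi$, the identity
$$e^{i\xi\cdot x}(\phi*\phi)(x-z)=e^{i\xi\cdot z-|\xi|^2}(\phi*\phi)(x-z-2i\xi)$$
shows that $e^{i\xi\cdot x}\chi(x)=(\phi*k_\xi)(x)$ for a function $k_\xi$ with $|k_\xi|\le e^{|\xi|^2}1_J*\phi$. For large $\rho$, it follows that
$$\Big|\int e^{i\xi\cdot x}\chi\,d\nu\Big|=\Big|\int k_\xi\,(p-1)\Big|\le C\rho^de^{|\xi|^2-T}.$$

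Let $\Lambda=\{\xi\in(\pi/\rho)\mathbb Z^d:\ |\xi|\le\sqrt T/4\}$. Suppose that the support has fewer than $\#\Lambda$ points. Then some $f(x)=\sum_{\xi\in\Lambda}a_\xi e^{i\xi\cdot x}$, with $\sum|a_\xi|^2=1$, vanishes on it. Since $\chi\ge c$ on $J$,
$$c\rho^d\le\int\chi|f|^2\,dx=-\int\chi|f|^2\,d\nu\le C\rho^d\,\#\Lambda\,e^{-3T/4}.$$
This is impossible for large $\rho$. The support therefore has at least $\#\Lambda\asymp\rho^dT^{d/2}$ points. ∎

### 7.2 Proof of Theorem 4.1

In this subsection, a cone is a translate of a polyhedral cone with non-empty interior. Constants may depend on the polyhedra involved, but not on their position. For a face $G$, let $\Pi_G$ be the set of points whose orthogonal projection on $\operatorname{aff}G$ lies in $G$.

A cone $\Gamma$ has a smallest face $L$, which is an affine subspace. By induction on the codimension of $L$, define
$$r_\Gamma=p_\Gamma-\sum_{H\ne L}1_{\Pi_H}\,r_{T_H}, \tag{7.1}$$
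where $H$ ranges over the faces of $\Gamma$. The smallest face of $T_H$ is $\operatorname{aff}H$, so the induction is well founded. It starts with $r_{\mathbb R^d}=1$.

The function $r_\Gamma$ is invariant under translations parallel to $L$. We set
$$\kappa(\Gamma)=\int_Nr_\Gamma, \tag{7.2}$$
where $N$ is an affine subspace orthogonal and complementary to $L$. In particular, $\kappa(\mathbb R^d)=1$. For a half-space, $r_\Gamma=p_\Gamma-1_\Gamma$, and the product formula gives $\kappa(\Gamma)=\kappa$.

We shall prove that
$$|r_\Gamma(y)|\le Ce^{-c\psi(\operatorname{dist}(y,L))}, \tag{7.3}$$
so that (7.2) converges.

**Lemma 7.1.** *Let $Q$ be a polyhedron with non-empty interior and $B=B(y,\rho)$. Let $\mathcal H$ be a family of faces whose tangent cones satisfy (7.3). Suppose that either*

*(a) $B$ does not meet $Q$; or*

*(b) $B$ meets $Q$, the facets meeting $B$ have a non-empty intersection $G$ (with $G=Q$ if there are none), and $\mathcal H$ contains every face that contains $G$.*

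*Then*
$$\Big|p_Q(y)-\sum_{H\in\mathcal H}1_{\Pi_H}(y)\,r_{T_H}(y)\Big|\le Ce^{-c\psi(\rho)}.$$

*Proof.* Call a quantity negligible if it obeys this bound. If $H$ does not meet $B$ and $y\in\Pi_H$, then $\operatorname{dist}(y,\operatorname{aff}H)=\operatorname{dist}(y,H)>\rho$. By (7.3), the term of such a face is negligible. In case (a), $p_Q(y)$ is negligible too, by comparison with the empty set.

In case (b), we first check that $Q\cap B=T_G\cap B$. Clearly $Q\subset T_G$. A segment from a point of $Q\cap B$ to a point $z\in B\setminus Q$ leaves $Q$ through a facet whose inequality $z$ violates. That facet meets $B$ and hence contains $G$, so $z\notin T_G$. By (3.1), $p_Q(y)-p_{T_G}(y)$ is therefore negligible.

Every proper face is the intersection of the facets that contain it. Hence every face meeting $B$ contains $G$, and the terms with $H\not\supset G$ are negligible.

The faces of $T_G$ are the sets $H'=T_G\cap\operatorname{aff}H$ with $H\supset G$, and the tangent cone at $H'$ is $T_H$. Definition (7.1) therefore reads
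$$p_{T_G}=\sum_{H\supset G}1_{\Pi_{H'}}\,r_{T_H}.$$
If $\operatorname{dist}(y,\operatorname{aff}H)>\rho$, then $r_{T_H}(y)$ is negligible. Otherwise, the projection of $y$ on $\operatorname{aff}H$ lies in $B$, where $H$ and $H'$ coincide. In that case $1_{\Pi_H}(y)=1_{\Pi_{H'}}(y)$. The lemma follows. ∎

*Proof of (7.3).* The bound is trivial for $\Gamma=\mathbb R^d$, and $r_\Gamma$ is bounded for every $\Gamma$. Let $\Gamma\ne\mathbb R^d$.

We claim that there is $c>0$ such that, for $y\notin L$, the facets meeting $B(y,c\operatorname{dist}(y,L))$ have an intersection larger than $L$. By translation and dilation, it suffices to consider $y$ in the unit sphere of $N$ centered at $N\cap L$. If the claim failed, compactness would give a point of this sphere lying on a family of facets whose intersection is $L$. This is impossible.

Now apply Lemma 7.1 with $\rho=c\operatorname{dist}(y,L)$ and with $\mathcal H$ the family of all faces other than $L$. Their tangent cones satisfy (7.3) by induction. The quantity bounded in the lemma is $|r_\Gamma(y)|$. ∎

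*Proof of Theorem 4.1.* A similar compactness argument gives $c_P>0$ such that the facets of $P$ meeting any ball of radius $c_P$ have a common point. Apply Lemma 7.1 to $Q=AP$, to the family of all its faces, and to
$$\rho(y)=\max\{c_PA,\ \operatorname{dist}(y,AP)/2\}.$$
The tangent cones of $AP$ are translates of those of $P$, so the constants do not depend on $A$. The integral of the error over $y\in\mathbb R^d$ is $O(e^{-c\psi(A)})$, after decreasing $c$.

By Fubini's theorem, the term of the face $AG$ has integral $\kappa(T_G)\operatorname{vol}_{\dim G}(G)A^{\dim G}$. Formula (4.2) now follows from (2.1). ∎

### 7.3 Proof of Theorem 4.2

Constants may depend on $K$. By (2.1),
$$V(AK)-A^d\operatorname{vol}(K)=\int(p_{AK}-1_{AK}).$$
Comparison with $\mathbb R^d$ or with $\emptyset$ bounds the integrand by $Ce^{-c\psi(|t|)}$, where $t$ is the signed distance to the boundary of $AK$. The region $|t|>cA$ thus contributes $o(1)$.

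In the remaining region write $y=Ax+t\,n(x)$, where $x\in\partial K$ and $n(x)$ is the inner normal. For small $c$ these are valid coordinates, with volume element $A^{d-1}(1+O(|t|/A))\,dt\,dS(x)$.

Fix $x$ and $t$. The intersection of $A(K-x)$ with any ball centered at the origin converges in Hausdorff distance to a half-ball. Lemma 5.2, Theorem 3.1 and the product formula then give
$$p_{AK}(Ax+t\,n(x))\to p_{[0,\infty)}(t).$$
By dominated convergence,
$$V(AK)=A^d\operatorname{vol}(K)+\kappa S(K)A^{d-1}+o(A^{d-1}).$$
Taking logarithms proves the theorem. ∎

### 7.4 Proof of Theorem 4.3

We use two published results.

* **Real algebra** [16, Theorem 1.1]. For a fixed number of variables, solvability of a system of rational polynomial inequalities over $\mathbb R$ can be decided in time polynomial in their number, degrees and coefficient lengths.
* **Convex minimization** [9, Theorem 4.3.13]. Let a convex function on $\mathbb R^N$ be given by an oracle that evaluates it to any requested accuracy. It can be weakly minimized, deterministically and in oracle-polynomial time, over a convex body given with a membership oracle and with inner and outer balls. We apply this to a cube and to a simplex, and to functions with a Lipschitz constant of polynomial length. In these cases it gives a point of the body at which the function is within $2^{-n}$ of its minimum.

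The first step replaces the entropy by a finite sum, uniformly over all inputs.

**Lemma 7.2.** *Let $D,k\ge1$ be integers and $\delta=1/(Dk)$. Let $y_1,\dots,y_N$ be the points of $\delta\mathbb Z^d$ in $B(0,D+k)$. For every probability measure $F$ on $B(0,D)$, with $f=F*\phi$, the sum*
$$\tilde h(F)=-\delta^d\sum_{j=1}^Nf(y_j)\log f(y_j)$$
*satisfies $|\tilde h(F)-h(f)|\le CD^{d+2}e^{-k}$.*

*Proof.* Write $f(y)=\phi(y)\int e^{y\cdot x-|x|^2/2}F(dx)$. Let $y=u+iv$ with $|v|\le1/D$. The argument of the integral lies in $[-1,1]$, and its modulus lies between $\cos1$ and $1$ times its value at $u$. Hence $\log f$ is holomorphic near this tube, and
$$|f\log f|(u+iv)\le Cf(u)(D+|u|)^2 .$$
Shifting the contour bounds the Fourier transform of $f\log f$ by $CD^2e^{-|\xi|/D}$. By Poisson summation, the sum over the whole lattice differs from $h(f)$ by at most $CD^2e^{-k}$.

For $|y|>D$ we have $|f\log f|(y)\le\sqrt{f(y)}\le e^{-(|y|-D)^2/4}$. The omitted nodes therefore contribute at most $CD^de^{-k}$. ∎

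*Proof of Theorem 4.3(i).* It suffices to obtain errors $O(2^{-n})$. Take $k$ to be a large multiple of $n+D$. Then the error in Lemma 7.2 is at most $2^{-n}$, and $N$ is polynomial in $n$ and $D$. All the values $f(y_j)$ lie in $[e^{-U},1]$, where $U=d+(2D+k)^2$.

• *The dual problem.* Let $\theta(u)=e^{-u}$ for $u\ge0$, and $\theta(u)=1-u$ for $u<0$. For a non-empty compact $X\subset K$, define on $\mathbb R^N$
$$G_X(u)=\delta^d\sum_j\theta(u_j)+\max_{x\in X}\ \delta^d\sum_j(u_j-1)\phi(y_j-x).$$
This function is convex, with Lipschitz constant at most $2N$. For $t\in[e^{-U},1]$,
$$-t\log t=\min_{0\le u\le U}\{e^{-u}+(u-1)t\}.$$
The expression obtained by inserting this in $\tilde h(F)$ is convex in $u$, and affine and weakly continuous in $F$. The minimax theorem gives
$$\max_{F\text{ on }X}\tilde h(F)=\min_{u\in[0,U]^N}G_X(u). \tag{7.4}$$

• *The oracle.* Suppose that $G_K(u)$ is requested to accuracy $\tau$. Replace each exponential in $\phi(y_j-x)$ by a Taylor polynomial, and round the coefficients. This approximates the function being maximized, uniformly on $B(0,D)$ and within $\tau/16$, by a rational polynomial in $d$ variables. Its degree and coefficient lengths are polynomial in $U$, $\log(1/\tau)$ and the length of $u$.

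Apply the first cited result with bisection, first on the value and then on the coordinates. This locates a small box containing a near-maximizer in $K$. Linear programming gives a rational point $x$ in the intersection of the box with $K$. By the Lipschitz bound in $x$, polynomially many bisections ensure that
$$G_K(u)\le G_{\{x\}}(u)+\tau/2 .$$
The oracle records $x$ and returns $G_{\{x\}}(u)$ to accuracy $\tau/2$.

The second cited result now minimizes $G_K$ over the cube. A final call evaluates it at the point found. By (7.4) and Lemma 7.2, this gives $\mathsf C(K)$ within $O(2^{-n})$.

• *Recovery of an input.* Let $X$ be the set of all recorded points. It has polynomial size. Since $G_{\{x\}}\le G_X\le G_K$ for $x\in X$, every answer of the oracle was also a valid answer for $G_X$. The same run therefore computes $\min G_X$, and the two minima differ by $O(2^{-n})$. By (7.4), some input on $X$ is optimal up to $O(2^{-n})$.

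To find one, maximize the concave function $\tilde h$ over the simplex of weights on $X$, again by the second cited result. For this purpose, continue $-t\log t$ by its tangent lines outside $[3^{-U},1]$. This makes the objective globally concave and Lipschitz, without changing it on the simplex. ∎

*Proof of Theorem 4.3(ii).* Constants may depend on $P$. Let $k=\dim P$. The case $k=0$ is trivial. Otherwise, Theorem 4.1, applied in the affine hull of $P$, gives
$$A^{-k}e^{\mathsf C(AP)}=Q(1/A)+O\big(e^{-c\psi(A)}\big), \tag{7.5}$$
where $Q$ is a polynomial of degree at most $k$ with $Q(0)>0$.

Let $A_0$ be a sufficiently large integer multiple of $n^2$. For $A\ge A_0$, the error in (7.5) is then at most $2^{-n}$, and the left side is bounded above and below by positive constants.

If $A\le A_0$, use part (i). If $A>A_0$, use part (i) at the amplitudes $jA_0$, for $j=1,\dots,k+1$. This gives the values of the polynomial $t\mapsto Q(t/A_0)$ at $t=1,\frac12,\dots,\frac1{k+1}$, within $O(2^{-n})$. The Lagrange basis polynomials for these fixed nodes are bounded on $[0,1]$. Interpolation at $t=A_0/A$ therefore gives $Q(1/A)$ within $O(2^{-n})$. By (7.5),
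$$\mathsf C(AP)=k\log A+\log Q(1/A)+O(2^{-n}).$$
All of these operations take time polynomial in $n$ and the length of $A$.

The same interpolation gives the coefficients of $Q$ within $O(A_0^k2^{-n})$. This proves the assertion that follows the theorem. ∎
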